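# A LAW OF LARGE NUMBERS FOR $k$-MONOTONE CAPACITIES

Claude

*Autonomous unpublished manuscript*

We study pairwise independent, identically distributed random variables under a capacity that is monotone of order $k$, $2\le k\le\infty$. A maximal inequality keeps the empirical averages close to the interval between the lower and upper Choquet integrals, and for $k=\infty$ it gives the known strong law. For finite $k$ and finite variances the law holds over time windows exponentially long in $k$, with an asymptotically optimal constant. Over an infinite horizon it can fail for every finite $k$.

**1. Introduction.** This paper extends the law of large numbers of Maccheroni and Marinacci [8] to capacities that are not totally monotone. Let $\nu$ be a $k$-monotone capacity on a measurable space, and let $\{X_n\}_{n\ge1}$ be pairwise independent and identically distributed, with partial sums $S_n$. Write $\Delta_n$ for the distance from $S_n/n$ to the interval $[\int X_1\,d\nu,-\int-X_1\,d\nu]$. We prove that, for all $\varepsilon>0$ and $R\ge1$,

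$$\liminf_{N\to\infty}\nu\Big(\max_{N\le n\le RN}\Delta_n\le\varepsilon\Big)\ge1-\frac{\sigma^2}{\varepsilon^2}\cdot\frac{1+\frac12\log R}{k-1},$$

where $\sigma^2$ is a variance attached to $X_1$. The underlying inequality is nonasymptotic, and it has a version that needs only first moments. Its case $k=\infty$ contains the theorem of [8].

For totally monotone capacities the law goes back to Marinacci [9]. It was proved in [8] for bounded variables on a Polish space, under continuity assumptions. Rébillé [12] treated outer continuous belief measures on compact spaces. Terán [14] removed the topological assumptions and replaced boundedness by finiteness of the two Choquet integrals. A recent preprint of Zhang [16] studies the law without continuity of the capacity; we have not seen its full text, and claim no priority for dispensing with continuity when $k=\infty$. There are also laws for convex capacities and for lower previsions, but they use other hypotheses in place of the product rule for events (see, e.g., [1, 2, 4]).

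The proofs in [8, 12, 14] represent the capacity by a probability on a space of sets or filters. Such a representation forces total monotonicity. This is a restrictive assumption, since many capacities used in robust statistics and decision theory are monotone only of finite order. We know of no earlier result that describes how the law depends on that order.

Our results show that $k$ acts as a cap on the sample size, and that it also fixes a time horizon. With finite variances, the averages are controlled throughout $[N,RN]$ when $\log R$ is small compared with $k$. They can escape with certainty when $\log R$ is a large multiple of $k$. For bounded, mutually independent variables the transition occurs when $\log\log R$ is of order $k$. In particular, no finite order of monotonicity can replace total monotonicity in the almost sure statement of [8].

**2. Preliminaries.** Let $(\Omega,\mathcal B)$ be a measurable space and $k\in\{2,3,\dots,\infty\}$. We use the convention $1/\infty=0$. A *$k$-monotone capacity* is a function $\nu:\mathcal B\to[0,1]$ with the following properties:

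(c.1) $\nu(\varnothing)=0$ and $\nu(\Omega)=1$;

(c.2) $\nu(A)\le\nu(B)$ if $A\subseteq B$;

(c.3) $\nu(\bigcup_{i=1}^jB_i)\ge\sum_{\varnothing\ne J\subseteq\{1,\dots,j\}}(-1)^{|J|+1}\nu(\bigcap_{i\in J}B_i)$ for every finite $j\le k$.

The case $k=\infty$ is total monotonicity. Conditions (c.2) and (c.3) together are equivalent to

$$\sum_{J\subseteq\{1,\dots,j\}}(-1)^{|J|}\,\nu\Big(B\cap\bigcap_{i\in J}B_i\Big)\ge0\tag{1}$$

for all finite $j\le k$ and all $B,B_1,\dots,B_j\in\mathcal B$. No continuity is built into the definition. We call $\nu$ *continuous from above* if $\nu(B_n)\to\nu(B)$ whenever $B_n\downarrow B$, and *continuous* if this also holds whenever $B_n\uparrow B$.

For a finite monotone set function $\rho$ with $\rho(\varnothing)=0$, the *Choquet integral* of a random variable (r.v.) $X$ is

$$\int X\,d\rho=\int_0^\infty\rho(X>t)\,dt+\int_{-\infty}^0[\rho(X>t)-\rho(\Omega)]\,dt.$$

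We use the *subadditivity theorem* ([3]; [5], Chapter 6): if $\rho$ is submodular, that is, $\rho(A\cup B)+\rho(A\cap B)\le\rho(A)+\rho(B)$, then this integral is sublinear on bounded r.v.s. By truncation it is also sublinear on nonnegative r.v.s.

The conjugate $\bar\nu(B)=1-\nu(B^c)$ is submodular, hence finitely subadditive, and $\nu\le\bar\nu$. Put

$$\widehat EX=\int X\,d\bar\nu=-\int-X\,d\nu,\qquad\|X\|=(\widehat EX^2)^{1/2}.$$

Markov's inequality holds for $\bar\nu$ and $\widehat E$. The triangle inequality for $\|\cdot\|$ follows from $(x+y)^2\le x^2/\theta+y^2/(1-\theta)$, $0<\theta<1$. The letters $P$ and $E$ refer to ordinary probabilities and expectations.

Following [8], a sequence $\{X_n\}$ is *identically distributed* if $\nu(X_n\in G)$ does not depend on $n$ for open $G\subseteq\mathbb R$. It is *pairwise independent* if

$$\nu(X_i\in G,\ X_j\in H)=\nu(X_i\in G)\,\nu(X_j\in H)$$

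for $i\ne j$ and open $G,H$. It is *mutually independent* if the product rule holds for every finite set of indices. We call it *pairwise negatively dependent* if the last display holds with $\le$ whenever $G$ and $H$ are open half-lines pointing in the same direction. This weaker condition is the analogue of Lehmann's negative quadrant dependence [7].

Suppose that $\widehat E|X_1|<\infty$, which amounts to finiteness of

$$\alpha=\int X_1\,d\nu\qquad\text{and}\qquad\beta=-\int-X_1\,d\nu.$$

Let $Y$ be an ordinary r.v. with $P(Y<t)=\nu(X_1<t)$ at all continuity points of the right-hand side. Define $Y'$ in the same way from $-X_1$. Then $EY=\beta$, $EY'=-\alpha$, and $\widehat E\varphi(X_1)=E\varphi(Y)$ for every continuous nondecreasing $\varphi\ge0$. Set

$$\sigma^2=\operatorname{Var}Y+\operatorname{Var}Y',\qquad\Delta_n=\operatorname{dist}\Big(\frac{S_n}n,[\alpha,\beta]\Big),\qquad M_{N,R}=\max_{N\le n\le RN}\Delta_n.$$

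Here $N\ge1$ is an integer and $R\ge1$ is real. Note that $\sigma<\infty$ if $\widehat EX_1^2<\infty$.

**3. The law of large numbers.** The main result is the following.

THEOREM 1. *Let $\nu$ be a $k$-monotone capacity, $2\le k\le\infty$. Let $\{X_n\}_{n\ge1}$ be pairwise negatively dependent and identically distributed, with $\widehat E|X_1|<\infty$.*

(i) *For each $\varepsilon>0$ there are numbers $a_N\to0$ and $b_k\to0$, with $b_\infty=0$, such that for all $N$ and $R$*

$$\nu(M_{N,R}\le\varepsilon)\ge1-a_N-b_k(1+\log R).$$

*The two sequences depend only on $\varepsilon$ and on the values of $\nu(X_1\in G)$ for open half-lines $G$.*

(ii) *If $\sigma<\infty$, then $\widehat E\Delta_n^2\le\sigma^2/\min(n,k-1)$ for all $n$, and for all $N$ and $R$*

$$\|M_{N,R}\|\le\sigma\left[(1+4N^{-1/6})\sqrt{\frac{1+\frac12\log R}{k-1}}+7N^{-1/3}\right].$$

When $k=\infty$ the bounds do not depend on $R$, and the strong law follows.

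COROLLARY 2. *If, in Theorem 1, $\nu$ is totally monotone and continuous from above, then*

$$\nu\Big(\alpha\le\liminf_n\frac{S_n}n\le\limsup_n\frac{S_n}n\le\beta\Big)=1.$$

To see how far Theorem 1 can be improved, let $\Omega=\{0,1\}^{\mathbb N}$ with its Borel sets, and let $X_n$ be the coordinates. We call $\nu$ a *$p$-coin* if these are pairwise independent, with $\nu(X_n=1)=p$ and $\nu(X_n=0)=0$ for all $n$. In this case $[\alpha,\beta]=[p,1]$ and $\sigma^2=p(1-p)$.

THEOREM 3. *Let $0<\varepsilon<p<1$.*

(i) *There is $C=C(p,\varepsilon)$ such that, for every finite $k$, some continuous $k$-monotone $p$-coin satisfies*

$$\nu(M_{N,e^{Ck}}\le\varepsilon)=0\ \text{ for all }N,\qquad\nu\Big(\liminf_n\frac{S_n}n\ge p-\varepsilon\Big)=0.$$

(ii) *Suppose that $\varepsilon<p/2$ and $R>1$. Let $\pi_k=\liminf_N\sup_\nu\bar\nu(M_{N,R}>\varepsilon)$, the supremum being over continuous $k$-monotone $p$-coins. Then*

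$$(1-p)\frac{\sigma^2}{\varepsilon^2}\Big(1+\frac{\log R}2\Big)\le\liminf_kk\pi_k\le\limsup_kk\pi_k\le\frac{\sigma^2}{\varepsilon^2}\Big(1+\frac{\log R}2\Big).$$

Mutual independence lengthens the horizon, but does not make it infinite.

THEOREM 4. *Let $0<\varepsilon<p<1$ and $c_0=1+\varepsilon/(1-p)$.*

(i) *Let $\nu$ be $k$-monotone, $k<\infty$. Let $\{X_n\}$ be mutually independent and identically distributed, with values in $[0,1]$ and $\alpha=p$. Then*

$$\limsup_N\bar\nu\Big(\min_{N\le n\le RN}\frac{S_n}n<p-\varepsilon\Big)\le6k(1+\log R)\,c_0^{1-k}.$$

(ii) *For every $c>c_0$ there are $k$-monotone $p$-coins $\nu_k$, $2\le k<\infty$, with mutually independent coordinates, such that*

$$\lim_k\liminf_N\bar\nu_k\Big(\min_{N\le n\le\exp(c^k)N}\frac{S_n}n<p-\varepsilon\Big)=1,$$

*and $\nu_k(\liminf_nS_n/n\ge p-\varepsilon)=0$ for every $k$. Each $\nu_k$ is continuous from above and along increasing sequences of open sets.*

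We make three comments. First, Corollary 2 contains Theorem 1 of [8], where continuity from above is part of the definition of a capacity. For pairwise independent variables the corollary is due to Terán [14]. The main contribution here is the treatment of finite $k$.

Second, finite windows are unavoidable when $k<\infty$. The examples in Theorem 3(i) have a compact state space, a continuous capacity, and variables that are both simple and continuous. They meet every hypothesis of [8] except (c.3) for $j>k$. Since $p$ may be arbitrarily small, Theorem 3(ii) shows that the factor $1+\frac12\log R$ in Theorem 1 cannot be lowered for any $R>1$. Similarly, $c_0$ is the exact threshold in Theorem 4 for windows with $R=\exp(c^k)$.

Finally, the random set used in [8] does not exist for our capacities. What remains is a joint distribution for any $k$ variables at a time, much as in the Sherali–Adams relaxations of integer programming [13]. We use one of these $k$ places for the empirical average itself, and compare it with $k-1$ of its terms.

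**4. Proofs and related material.** Throughout, $d=k-1$ and $x^+=\max(x,0)$.

4.1. *Local distributions and a variance bound.* In this subsection $\nu$ is a $k$-monotone capacity.

LEMMA 5. *Let $U_1,\dots,U_j$ be simple r.v.s, $j\le k$. There is an ordinary random vector $(U_1^*,\dots,U_j^*)$ such that, for all $t\in\mathbb R^j$,*

$$P(U_1^*\le t_1,\dots,U_j^*\le t_j)=\nu(U_1\le t_1,\dots,U_j\le t_j).$$

PROOF. To each point $u$ in the product of the ranges assign the mass given by (1) with $B=\bigcap_i\{U_i\le u_i\}$ and $B_i=\{U_i<u_i\}$. These masses are nonnegative. They are the mixed backward differences of the right-hand side, so their sum over $u\le t$ telescopes to it. □

Three properties follow from the defining identity. The law of a subvector depends only on the corresponding $U_i$. We have $EU^*=\widehat EU$. If $U_i=g_i(U)$ with all $g_i$ nondecreasing and $U$ simple, then $(U_i^*)_i$ has the law of $(g_i(U^*))_i$.

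LEMMA 6. *Let $V_1,\dots,V_r$ be nonnegative simple r.v.s, $0\le r\le k-2$. Then $U\mapsto E[V_1^*\cdots V_r^*U^*]$ is sublinear on simple r.v.s.*

PROOF. For $r=0$ the functional is $\widehat E$. For $r\ge1$ and $t\in[0,\infty)^r$, put

$$\mu_t(B)=\sum_{J\subseteq\{1,\dots,r\}}(-1)^{|J|}\nu\Big(B\cap\bigcap_{i\in J}\{V_i\le t_i\}\Big).$$

By (1) with $j=r+1$, $\mu_t$ is monotone. By (1) with $j=r+2$,

$$\mu_t(A\cup B)-\mu_t(A)-\mu_t(B)+\mu_t(A\cap B)\ge0.$$

Also $\mu_t=0$ for $t$ outside a bounded set. Hence

$$\rho(A)=\int_{[0,\infty)^r}[\mu_t(\Omega)-\mu_t(A^c)]\,dt$$

is finite, monotone and submodular, with $\rho(\varnothing)=0$. By inclusion–exclusion,

$$P(V_1^*>t_1,\dots,V_r^*>t_r,\ U^*>s)=\mu_t(\Omega)-\mu_t(U\le s).$$

Integration in $t$ gives $E[V_1^*\cdots V_r^*1_{\{U^*>s\}}]=\rho(U>s)$ for every $s$. Integration in $s$ then gives $E[V_1^*\cdots V_r^*U^*]=\int U\,d\rho$, and the subadditivity theorem applies. □

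The next lemma is the central estimate.

LEMMA 7. *Under the hypotheses of Theorem 1, let $\varphi$ be continuous and nondecreasing, with $E\varphi(Y)^2<\infty$. For every finite nonempty $I\subseteq\mathbb N$,*

$$\bigg\|\Big(\frac1{|I|}\sum_{i\in I}\varphi(X_i)-E\varphi(Y)\Big)^+\bigg\|^2\le\frac{\operatorname{Var}\varphi(Y)}{\min(|I|,d)}.$$

PROOF. We begin with a nondecreasing right-continuous step function $\varphi$ having finitely many jumps, all at continuity points of $t\mapsto\nu(X_1<t)$. Put

$$U_i=\varphi(X_i)-E\varphi(Y),\qquad U=\frac1{|I|}\sum_{i\in I}U_i,\qquad V=U^+,$$

and let $v=\operatorname{Var}\varphi(Y)$ and $m=\min(|I|,d)$.

Each set $\{x:\varphi(x)\le s\}$ is $\varnothing$, $\mathbb R$, or $(-\infty,t)$ for a jump point $t$. So $U_i^*$ has the law of $\varphi(Y)-E\varphi(Y)$. For $i\ne j$, Hoeffding's identity (see [7]) and negative dependence give

$$E[U_i^*U_j^*]=\iint\big[\nu(U_i\le s,U_j\le t)-\nu(U_i\le s)\nu(U_j\le t)\big]\,ds\,dt\le0.$$

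If $m=1$, the inequality $V^2\le|I|^{-1}\sum_i(U_i^+)^2$ and subadditivity give $\widehat EV^2\le v$, as required. If $m\ge2$, then $k\ge3$, and Lemma 6 with $r=1$ gives

$$\widehat EV^2=E[V^*U^*]\le\frac1{|I|}\sum_{i\in I}E[V^*U_i^*].$$

Let $J\subseteq I$ index the $m$ largest terms of this sum. Since $m+1\le k$, Lemma 5 places $V^*$ and the $U_i^*$, $i\in J$, on a single probability space. By the Cauchy–Schwarz inequality on that space,

$$\widehat EV^2\le E\Big[V^*\cdot\frac1m\sum_{i\in J}U_i^*\Big]\le(\widehat EV^2)^{1/2}(v/m)^{1/2}.$$

This proves the bound for step functions.

A bounded continuous nondecreasing function is a uniform limit of such step functions, so the bound holds for it too. For general $\varphi$, let $\varphi_b=(\varphi\vee-b)\wedge b$. Since $\varphi\le\varphi_b+(\varphi-b)^+$, the norm in the statement is at most

$$\big(\operatorname{Var}\varphi_b(Y)/m\big)^{1/2}+|E\varphi_b(Y)-E\varphi(Y)|+\big(E[((\varphi(Y)-b)^+)^2]\big)^{1/2}.$$

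Let $b\to\infty$. □

4.2. *Proof of Theorem* 1 *and Corollary* 2. It is enough to treat deviations above $\beta$. The same argument applied to $-X_n$ treats those below $\alpha$. The two bounds are then added, using subadditivity of $\bar\nu$ in (i), and of $\widehat E$ on the squared deviations in (ii).

For $q>1$ we use the grid

$$n_0=N,\qquad n_l=\lceil qn_{l-1}\rceil.\tag{2}$$

Since $qn_{l-1}\le n_l\le q(n_{l-1}+1)$, every $n\in[N,RN]$ satisfies $n\le n_l\le qn$ for some $l\le1+\log R/\log q$.

(i) We combine Lemma 7 with the truncation argument of Etemadi [6], which Matuła [10] adapted to negative dependence. Choose $c$ so large that $Z=(Y+c)^+$ has mean $\mu\le\beta+c+\varepsilon$. Put $Z_i=(X_i+c)^+$, and choose $q>1$ with $q(\mu+2\varepsilon)\le\mu+3\varepsilon$. Let $L=\lfloor1+\log R/\log q\rfloor$.

Suppose that $S_n/n>\beta+4\varepsilon$ for some $n\in[N,RN]$. Since $Z_i\ge0$ and $Z_i\ge X_i+c$, it follows that

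$$\frac1{n_l}\sum_{i\le n_l}Z_i>\mu+2\varepsilon\quad\text{for some }l\le L.\tag{3}$$

Let $A=\bigcup_{i\le n_L}\{Z_i\ge\max(i,N)\}$. Outside $A$, for $l\le L$ and $i\le n_l$,

$$Z_i\le\min(Z_i,n_l,d)+(Z_i-d)^+,$$

where the last term is zero if $d=\infty$. Put $g(x)=E(Z\wedge x)^2/x$ and $g(\infty)=0$. Apply Lemma 7 to the average of the first terms, and Markov's inequality to the average of the second terms. Since $g(n_l\wedge d)\le g(n_l)+g(d)$, the $\bar\nu$-capacity of (3) is at most

$$\sum_{i\ge1}\bar\nu(Z_1\ge\max(i,N))+\frac1{\varepsilon^2}\sum_{l\ge0}g(n_l)+(L+1)\Big[\frac{g(d)}{\varepsilon^2}+\frac{E(Z-d)^+}\varepsilon\Big].$$

The first sum tends to zero as $N\to\infty$, because $\widehat EZ_1<\infty$. For the second, summing geometric series gives

$$\sum_lg(n_l)=E\sum_l\min(n_l,Z^2/n_l)\le\frac q{q-1}\,E\min(2Z,Z^2/N),$$

which tends to zero by dominated convergence. The bracket tends to zero as $d\to\infty$, again by dominated convergence, and vanishes for $d=\infty$. Replacing $\varepsilon$ by $\varepsilon/4$ proves (i).

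(ii) The first assertion is Lemma 7 with $\varphi(x)=x$. For the second, translate so that $\beta=0$, and put

$$s^2=\operatorname{Var}Y,\qquad\tau=\frac{1+\frac12\log R}d,\qquad\gamma=N^{-1/3}.$$

Use (2) with $q=1+\gamma$, and now let $L$ be the largest index with $n_L\le RN$. The block $I_l=(n_{l-1},n_l]$ contains $m_l=\lceil\gamma n_{l-1}\rceil$ integers. Since $\gamma N\ge1$ and $\log(1+\gamma)\ge\gamma/2$,

$$m_l\le2\gamma n_{l-1},\qquad\sum_{l\ge1}\frac1{m_l}\le\frac2{\gamma^2N},\qquad\frac{L+1}d\le\frac{4\tau}\gamma.\tag{4}$$

Define

$$G_l=\Big(\frac{S_{n_l}}{n_l}\Big)^+,\qquad H_l=\Big(\frac1{m_l}\sum_{i\in I_l}X_i\Big)^+,\qquad W_l=\Big(\frac1{m_l}\sum_{i\in I_l}X_i^+-s\Big)^+.$$

We have $EY^+\le s$ and $\operatorname{Var}Y^+\le s^2$. So Lemma 7 bounds both $\widehat EH_l^2$ and $\widehat EW_l^2$ by $s^2(1/d+1/m_l)$. It also bounds $\widehat EG_0^2$ by $s^2(1/d+1/N)$.

With $\lambda_l=n_{l-1}/n_l$ we have $G_l\le\lambda_lG_{l-1}+(1-\lambda_l)H_l$. The Cauchy–Schwarz inequality, applied with the unit vector $(\lambda_l,\sqrt{1-\lambda_l^2})$, gives

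$$G_l^2\le G_{l-1}^2+\frac{1-\lambda_l}{1+\lambda_l}H_l^2.$$

The coefficient of $H_l^2$ is at most $\gamma$, by (4). It equals $\tanh(\frac12\log(n_l/n_{l-1}))$, so it is also at most $\frac12\log(n_l/n_{l-1})$. Put $G=\max_{0\le l\le L}G_l$ and $W=\max_{1\le l\le L+1}W_l$. Summing over $l$ and using (4), we obtain

$$\widehat EG^2\le s^2\Big(\tau+\frac3{\gamma N}\Big),\qquad\widehat EW^2\le s^2\Big(\frac{4\tau}\gamma+\frac2{\gamma^2N}\Big).$$

If $n_{l-1}\le n<n_l$, then $S_n\le n_{l-1}G_{l-1}+m_l(s+W_l)$. Therefore

$$\max_{N\le n\le RN}(S_n/n)^+\le G+2\gamma s+2\gamma W.$$

The norm of the right-hand side is at most

$$s\Big[(1+4\sqrt\gamma)\sqrt\tau+\sqrt{3/(\gamma N)}+2\gamma+\sqrt{8/N}\Big]\le s\big[(1+4N^{-1/6})\sqrt\tau+7N^{-1/3}\big].$$

This proves Theorem 1.

For Corollary 2, fix $\delta>0$. By (i) there are $N_j$ such that $\bar\nu(M_{N_j,R}>1/j)\le\delta2^{-j}$ for all $R$. The sets $B_m=\bigcap_{j\le m}\{M_{N_j,m}\le1/j\}$ decrease, and $\nu(B_m)\ge1-\delta$. On their intersection $\Delta_n\to0$. Continuity from above gives $\nu(\Delta_n\to0)\ge1-\delta$, and $\delta$ is arbitrary. □

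4.3. *Construction of $k$-monotone capacities.* Let $k<\infty$, $\Omega=\{0,1\}^{\mathbb N}$ and $A_i=\{X_i=1\}$. Let $\mathcal M_k$ be the class of functions $f:\mathcal B\to[0,1]$ that satisfy (1) and $f(\Omega)=1$. It contains all probability measures, and its members vanishing at $\varnothing$ are the $k$-monotone capacities.

For a sequence $h$ on $\{0,1,\dots\}$, write $\nabla h(s)=h(s)-h(s+1)$. Call $h$ *admissible* if $h(0)=1$ and $\nabla^jh\ge0$ for $0\le j\le k$. These are discrete versions of Williamson's multiply monotone functions [15], which play a similar role for Archimedean copulas [11].

LEMMA 8. *The class $\mathcal M_k$ is closed under mixtures, pointwise limits and products. If $h$ is admissible and $\omega^1,\dots,\omega^M\in\Omega$, then $B\mapsto h(\#\{m:\omega^m\notin B\})$ is a continuous member of $\mathcal M_k$.*

PROOF. Mixtures and limits clearly preserve (1). Put $T_Af(B)=f(B\cap A)$ and $D_A=1-T_A$. These operators commute, and (1) says that $D_{B_1}\cdots D_{B_j}f\ge0$. Iterating the identity

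$$D_A(fg)=(D_Af)\,g+(T_Af)(D_Ag)$$

proves closure under products.

For the last assertion, continuity is clear. The map $B\mapsto\{m:\omega^m\notin B\}$ turns intersections into unions. So consider $F(S)=h(|S|)$ on subsets of $\{1,\dots,M\}$, and the operators $T'_AF(S)=F(S\cup A)$. By telescoping, $1-T'_A$ is a sum of operators of the form $T'_{A'}(1-T'_{\{m\}})$, and each $1-T'_{\{m\}}$ is idempotent. A product of $j\le k$ operators $1-T'_A$ is thus a sum of operators $T'_{A'}\prod_{m\in J}(1-T'_{\{m\}})$ with $|J|\le j$. Applied to $F$ at $S$, such a term gives zero if $J$ meets $S\cup A'$, and $\nabla^{|J|}h(|S\cup A'|)\ge0$ otherwise. □

Let $\mathbf 1=(1,1,\dots)$. Multiplying a capacity by the point mass $\delta_{\mathbf 1}$ preserves continuity and the values on intersections of the $A_i$. It makes the capacity vanish on each $A_i^c$, and it increases no value. To construct the coins in Theorem 3, it therefore suffices to arrange

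$$\nu(A_i)=p,\qquad\nu(A_i\cap A_j)=p^2\quad(i\ne j).\tag{5}$$

The next lemma produces a fixed negative correlation among infinitely many variables, which no probability measure can do.

LEMMA 9. *For $q\in(0,1)$ there are numbers $w_k(q)>0$, with $kw_k(q)\to(1-q)^2/q$, having the following property. Take finitely many disjoint subsets of $\mathbb N$, called cells, and numbers $0\le u<w_k(q)$ and $p_i\in[0,q]$. Then some continuous $k$-monotone capacity $\kappa$ satisfies $\kappa(A_i)=p_i$ and, for $i\ne j$,*

$$\kappa(A_i\cap A_j)=\begin{cases}(1-u)p_ip_j&\text{if }i,j\text{ lie in a common cell},\\p_ip_j&\text{otherwise}.\end{cases}$$

*Moreover, $\kappa(\bigcup_{i:p_i=0}A_i)=0$.*

PROOF. Let $a=\lceil dq/(1-q)\rceil$. Define

$$h(s)=\binom{a-s+d}d\Big/\binom{a+d}d\quad(0\le s\le a),\qquad h(s)=0\quad(s>a).$$

For $j\le d$, Pascal's rule shows that $\nabla^jh(s)$ is $\binom{a-s+d-j}{d-j}/\binom{a+d}d$ when $s\le a$, and zero otherwise. In particular $\nabla^dh$ is nonincreasing, so $h$ is admissible. Direct calculation gives

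$$h(1)=\frac a{a+d}\ge q,\qquad h(2)=(1-w_k(q))\,h(1)^2,\quad\text{where }w_k(q)=\frac d{a(a+d-1)}.$$

This $w_k(q)$ has the stated asymptotics. Choose $\theta\in(0,1]$ with $\theta h(1)+(1-\theta)h(2)=(1-u)h(1)^2$.

Fix a cell $I$. Give its elements i.i.d. labels in a finite set $\{1,\dots,M\}$, with a law under which two labels agree with probability $\theta$. Such a law exists for $M\ge1/\theta$. Let $\omega^m\in\Omega$ have its zeros exactly at the elements of $I$ labelled $m$, and put

$$\kappa_I(B)=E\,h(\#\{m:\omega^m\notin B\}).$$

By Lemma 8 and dominated convergence, $\kappa_I$ is a continuous member of $\mathcal M_k$. Its value on $\bigcap_{i\in S}A_i$ is $1$, $h(1)$ or $(1-u)h(1)^2$ according as $|S\cap I|$ is $0$, $1$ or $2$.

Let $Q$ be the product probability with $Q(A_i)=p_i/h(1)$ if $i$ lies in a cell, and $Q(A_i)=p_i$ otherwise. Then $\kappa=Q\prod_I\kappa_I$ has the required values. The last assertion follows from $\kappa\le Q$. □

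4.4. *Proof of Theorem* 3. (i) Let $q=(1+p)/2$. Let $L\ge3$ be the least integer for which $u=1/(L-1)$ satisfies $u<w_k(q)$ and $p/(1-u)\le q$. By Lemma 9, $L\le C'k$ with $C'$ depending only on $p$.

Fix an integer $D>1/(p-\varepsilon)$, and divide $\mathbb N$ into the blocks

$$J_1=[1,D],\qquad J_r=(D^{r-1},D^r]\quad(r\ge2).\tag{6}$$

For $l=1,\dots,L$, let the cell $I_l$ be the union of the $J_r$ with $r\equiv l\pmod L$.

Let $T$ be a random subset of $\{1,\dots,L\}$, equal to the whole set with probability $u^2$ and to each singleton with probability $u-u^2$. These probabilities sum to one. The events $\{l\in T\}$ are pairwise independent and have probability $u$.

Let $\kappa_T$ be given by Lemma 9, with $p_i=0$ on $\bigcup_{l\in T}I_l$ and $p_i=p/(1-u)$ elsewhere. Put $\nu=E\kappa_T$. Then $\nu(A_i)=p$. For $i\ne j$, whether or not they lie in the same cell,

$$\nu(A_i\cap A_j)=(1-u)^2\Big(\frac p{1-u}\Big)^2=p^2.$$

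So (5) holds.

Let $F$ be the set of $\omega$ that vanish identically on at least one cell. Since $T$ is never empty, $\nu(F^c)=0$. If $\omega$ vanishes on $I_l$, then $S_{D^r}/D^r\le1/D<p-\varepsilon$ for all $r\ge1$ with $r\equiv l\pmod L$. Every interval $[N,D^LN]$ contains such a $D^r$. With $C=C'\log D$, both events in (i) are therefore contained in $F^c$.

(ii) The upper bound follows from Theorem 1(ii) and Markov's inequality. For the lower bound we use the equality cases of the Cauchy–Schwarz step in Section 4.2.

Fix $L\ge1$ and put $\lambda=R^{-1/L}$. For $0\le m\le L$ define a vector $x^m=(x_0^m,\dots,x_L^m)$ by

$$x_0^m=\lambda^m,\qquad x_l^m=(1+\lambda)\lambda^{m-l}\ \ (1\le l\le m),\qquad x_l^m=0\ \ (l>m).$$

Its entries lie in $[0,2]$, and

$$\lambda^mx_0^m+\sum_{l=1}^m(1-\lambda)\lambda^{m-l}x_l^m=1.\tag{7}$$

Define the weights

$$\mu_0=1-\frac{\lambda^2}{(1+\lambda)^2},\qquad\mu_m=\frac{1-\lambda}{1+\lambda}\ \ (0<m<L),\qquad\mu_L=\frac1{(1+\lambda)^2}.$$

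Their sum is $\Lambda=1+L(1-\lambda)/(1+\lambda)$. Put $K_{ll'}=\sum_m\mu_mx_l^mx_{l'}^m$. Summing geometric series gives $K_{ll}=1$ and

$$K_{ll'}=r_{l+1}\cdots r_{l'}\quad(l<l'),\qquad\text{where }r_1=\frac\lambda{1+\lambda},\quad r_l=\lambda\ \ (l\ge2).$$

For a possibly empty family $\mathcal J$ of disjoint intervals of $\{0,\dots,L\}$, consider the matrix $\sum_{J\in\mathcal J}1_{J\times J}$. Let $\mathcal P$ be the convex hull of these matrices.

CLAIM 1. *For $0<\theta<1$, the matrix $\theta K$ is an interior point of $\mathcal P$ in the space of symmetric matrices.*

PROOF. Join $l-1$ to $l$ with probability $r_l$, independently over $l$. Then retain each resulting interval independently with probability $\theta$. The matrix of the retained family has mean $\theta K$, and every family has positive probability. Hence $\theta K$ is in the relative interior of $\mathcal P$.

For $l\le l'$, the $(l,l')$ entry of $\sum_Jc_J1_{J\times J}$ is $\sum_{J\supseteq[l,l']}c_J$. This system is triangular, so the matrices $1_{J\times J}$ of single intervals form a basis of the symmetric matrices. Since $\mathcal P$ contains them and zero, it has full dimension. □

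Choose $\eta\in(\varepsilon,p/2)$ and $0<s<p(1-p)^2/\eta^2$. Then choose $q\in(p,1)$ and $v$ with

$$s\eta^2/p^2<v<(1-q)^2/q.$$

For large $k$ put

$$u=\frac vk,\qquad z=\frac{s\Lambda}k,\qquad y_l=\frac{s\eta}k\sum_m\mu_mx_l^m,$$

$$\tilde p_l=p+\frac{y_l}{1-z},\qquad\Gamma_{ll'}=\frac{s\eta^2K_{ll'}}{k(1-z)}+\frac{y_ly_{l'}}{(1-z)^2}.$$

As $k\to\infty$, the matrix $(\Gamma_{ll'}/(u\tilde p_l\tilde p_{l'}))$ tends to $\theta K$, where $\theta=s\eta^2/(vp^2)<1$. By Claim 1 it belongs to $\mathcal P$ for large $k$. For large $k$ we also have $z<1$, $\tilde p_l\le q$ and $u<w_k(q)$. Fix such a $k$; none of these conditions involves $N$.

Let $n_l=\lfloor N\lambda^{-l}\rfloor$, $I_0=[1,N]$ and $I_l=(n_{l-1},n_l]$. For each family $\mathcal J$, apply Lemma 9 with the cells $\bigcup_{l\in J}I_l$, $J\in\mathcal J$. Take $p_i=\tilde p_l$ on $I_l$ and $p_i=p$ for $i>n_L$. By the preceding paragraph, some mixture $\kappa$ of these capacities satisfies

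$$\kappa(A_i)=\tilde p_l,\qquad\kappa(A_i\cap A_j)=\tilde p_l\tilde p_{l'}-\Gamma_{ll'}\qquad(i\in I_l,\ j\in I_{l'},\ i\ne j).$$

Let $P_m$ be the product probability with $P_m(A_i)=p-\eta x_l^m$ on $I_l$ and $P_m(A_i)=p$ for $i>n_L$. Set

$$\nu=(1-z)\kappa+\frac sk\sum_m\mu_mP_m.$$

Then $\nu(A_i)=p$ for all $i$. For distinct $i\in I_l$ and $j\in I_{l'}$, expanding the products gives

$$\nu(A_i\cap A_j)=p^2+\frac{y_ly_{l'}}{1-z}+\frac{s\eta^2K_{ll'}}k-(1-z)\Gamma_{ll'}=p^2.$$

If $j>n_L$ and $i\ne j$, then $\nu(A_i\cap A_j)=p\,\nu(A_i)=p^2$. So (5) holds.

By (7) and Chebyshev's inequality, $S_{n_m}/n_m$ tends to $p-\eta$ in $P_m$-probability as $N\to\infty$. Since $n_m\in[N,RN]$,

$$\bar\nu(M_{N,R}>\varepsilon)\ge\frac sk\sum_m\mu_mP_m(M_{N,R}>\varepsilon)\longrightarrow\frac{s\Lambda}k.$$

Thus $\liminf_kk\pi_k\ge s\Lambda$. Finally let $s\uparrow p(1-p)^2/\eta^2$, $\eta\downarrow\varepsilon$ and $L\to\infty$, noting that $\Lambda\to1+\frac12\log R$. □

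4.5. *Proof of Theorem* 4. (i) Given $\delta>0$, take a nondecreasing right-continuous step function $\varphi$ with $x\le\varphi(x)\le x+\delta$ on $[0,1]$. Put $U_i=\varphi(1-X_i)$ and $U=n^{-1}\sum_{i\le n}U_i$. Apply Lemma 6 with $r=d-1$ to each of $d$ factors in turn:

$$\widehat EU^d=E[U^*\cdots U^*]\le n^{-d}\sum_{i_1,\dots,i_d\le n}E[U_{i_1}^*\cdots U_{i_d}^*].$$

When the indices are distinct, the product rule makes the starred variables independent, each with mean at most $1-p+\delta$. The proportion of tuples with a repeated index is at most $d^2/n$, and each such term is at most $(1+\delta)^d$. Letting $\delta\to0$, we get

$$\widehat E(1-S_n/n)^d\le(1-p)^d+d^2/n.$$

Use the grid (2) with $q=1+1/d$. If $S_n/n<p-\varepsilon$ for some $n\in[N,RN]$, then $1-S_{n_l}/n_l>c_0(1-p)/q$ at one of at most $2+2d\log R$ grid points. By Markov's inequality, the upper limit in the statement is at most

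$$(2+2d\log R)(q/c_0)^d\le6k(1+\log R)\,c_0^{-d}.$$

(ii) Choose $0<t<t'<p-\varepsilon$ with $(1-t)/(1-p)<c$. Choose an integer $D$ with $t'+1/D<p-\varepsilon$, and use the blocks (6). Put

$$w=\Big(\frac{1-p}{1-t}\Big)^k,\qquad h(s)=\frac{p^s-wt^s}{1-w}.$$

The sequence $h$ is admissible, because $(1-w)\nabla^jh(s)=p^s(1-p)^j-wt^s(1-t)^j\ge0$ for $j\le k$.

Let $T\subseteq\mathbb N$ contain each $r$ independently with probability $w$. Let $P_T$ be the product probability with $P_T(A_i)=t$ on $\bigcup_{r\in T}J_r$ and $P_T(A_i)=1$ elsewhere. Let $\omega^i\in\Omega$ have its only zero at $i$. Define

$$\nu_k(B)=\delta_{\mathbf 1}(B)\,E\Big[P_T(B)\prod_{r\notin T}h\big(\#\{i\in J_r:\omega^i\notin B\}\big)\Big].$$

By Lemma 8 this is a $k$-monotone capacity. For a finite $S\subseteq\mathbb N$, with $s_r=|S\cap J_r|$,

$$\nu_k\Big(\bigcap_{i\in S}A_i\Big)=\prod_r\big[wt^{s_r}+(1-w)h(s_r)\big]=p^{|S|}.$$

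Also $\nu_k(A_i^c)=0$. So $\nu_k$ is a $p$-coin with mutually independent coordinates.

The infinite product is the infimum of its partial products, which are continuous. It is therefore continuous from above, and so is $\nu_k$, by dominated convergence. Next let open sets $G_n$ increase to $G$. If $\mathbf 1\notin G$, all their capacities are zero. Otherwise some $G_n$ contains $\mathbf 1$, and hence all but finitely many $\omega^i$. From that index on, only a fixed finite set of factors can differ from one, so $\nu_k(G_n)\to\nu_k(G)$.

Finally, $\nu_k\le Q$, where $Q=EP_T$ is a probability under which the blocks are independent. Let $F_r$ be the event that the average over $J_r$ is at most $t'$. Then $Q(F_r)\ge w/2$ for large $r$, and on $F_r$

$$S_{D^r}/D^r\le t'+1/D<p-\varepsilon.$$

The second Borel–Cantelli lemma gives $\nu_k(\liminf_nS_n/n\ge p-\varepsilon)=0$. Moreover, $[N,RN]$ contains at least $\lfloor\log R/\log D\rfloor$ powers of $D$. Hence, for large $N$,

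$$\nu_k\Big(\min_{N\le n\le RN}\frac{S_n}n\ge p-\varepsilon\Big)\le(1-w/2)^{\lfloor\log R/\log D\rfloor}.$$

For $\log R=c^k$ the right-hand side tends to zero as $k\to\infty$, since $wc^k\to\infty$. □

## REFERENCES

[1] CERREIA-VIOGLIO, S., MACCHERONI, F. and MARINACCI, M. (2016). Ergodic theorems for lower probabilities. *Proc. Amer. Math. Soc.* **144** 3381–3396.

[2] CHEN, J. and CHEN, Z. (2020). A new proof for the generalized law of large numbers under Choquet expectation. *J. Inequal. Appl.* **2020** Paper 158.

[3] CHOQUET, G. (1953/54). Theory of capacities. *Ann. Inst. Fourier* **5** 131–295.

[4] DE COOMAN, G. and MIRANDA, E. (2008). Weak and strong laws of large numbers for coherent lower previsions. *J. Statist. Plann. Inference* **138** 2409–2432.

[5] DENNEBERG, D. (1994). *Non-Additive Measure and Integral*. Kluwer, Dordrecht.

[6] ETEMADI, N. (1981). An elementary proof of the strong law of large numbers. *Z. Wahrsch. Verw. Gebiete* **55** 119–122.

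[7] LEHMANN, E. L. (1966). Some concepts of dependence. *Ann. Math. Statist.* **37** 1137–1153.

[8] MACCHERONI, F. and MARINACCI, M. (2005). A strong law of large numbers for capacities. *Ann. Probab.* **33** 1171–1178.

[9] MARINACCI, M. (1999). Limit laws for non-additive probabilities and their frequentist interpretation. *J. Econom. Theory* **84** 145–195.

[10] MATUŁA, P. (1992). A note on the almost sure convergence of sums of negatively dependent random variables. *Statist. Probab. Lett.* **15** 209–213.

[11] MCNEIL, A. J. and NEŠLEHOVÁ, J. (2009). Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions. *Ann. Statist.* **37** 3059–3097.

[12] RÉBILLÉ, Y. (2008). Laws of large numbers for continuous belief measures on compact spaces. arXiv:0801.0976.

[13] SHERALI, H. D. and ADAMS, W. P. (1990). A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. *SIAM J. Discrete Math.* **3** 411–430.

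[14] TERÁN, P. (2014). Laws of large numbers without additivity. *Trans. Amer. Math. Soc.* **366** 5431–5451.

[15] WILLIAMSON, R. E. (1956). Multiply monotone functions and their Laplace transforms. *Duke Math. J.* **23** 189–207.

[16] ZHANG, L.-X. (2026). The law of large numbers for non-additive capacities without continuity. arXiv:2610.27717.
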